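\documentclass[amsmath,amssymb,nofootinbib,prd]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mm}{M_{\max}}

\begin{document}

\title{\bf Sharp lifetime bounds for spherical dust spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We find the optimal bounds on the proper time available to an observer in a
closed, spherically symmetric dust universe, in terms of the maximum
Misner-Sharp mass $\Mm$. Every regular closed model in the classification of
Humphreys, Maartens and Matravers has lifetime exactly $2\pi\Mm$, however many
necks it contains. For globally hyperbolic Tolman spacetimes, in which the
evolution may be ended by shell crossings, the bound $2\pi\Mm$ is false. We
prove that the lifetime is at most $(4+\pi)\Mm$, and we construct smooth
models with positive density that come arbitrarily close to this value. The
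best previous bound in terms of $\Mm$ alone was Burnett's $20\Mm$. The upper
bound follows from a sharp inequality between Lorentzian distance and areal
radius, which also holds in open models.

\end{abstract}

\maketitle

\section*{I. Introduction}

The Lema\^{\i}tre-Tolman-Bondi solutions \cite{bond} are the simplest
inhomogeneous models in which to test the conjecture that a closed universe of
ordinary matter must recollapse \cite{bgt}. Humphreys, Maartens and Matravers
\cite{hmm} classified the regular spherical dust models, namely those free of
shell crossings and surface layers. Extending \cite{zel,bon}, they deduced that
every dust shell of a closed regular model recollapses. This leaves two
questions. How long can an arbitrary observer live in such a model? And what
happens for the many initial data that do lead to shell crossings?

By the {\it lifetime} of a spacetime we mean the supremum of the lengths of its
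timelike curves. Burnett proved that it is finite in spherical symmetry, first
for $S^1\times S^2$ Cauchy surfaces \cite{b91} and then for dust on $S^3$
\cite{b93}. He went on to obtain the universal bound $20\Mm$ for globally
hyperbolic closed models with dominant energy and non-negative pressures
\cite{b95}, and remarked that the constant could probably be lowered. To our
knowledge it has not been lowered for dust. In the other direction, the closed
Friedmann dust model has lifetime $2\pi\Mm$, which is the lower limit on the
constant recorded in \cite{b94}.

Here we answer both questions with optimal constants. The lifetime of a regular
closed model is always exactly $2\pi\Mm$ (Theorem 3). The lifetime of a
globally hyperbolic closed Tolman spacetime is at most $(4+\pi)\Mm$
(Theorem 1), and this cannot be improved (Theorem 2). An inhomogeneous dust
universe can therefore outlive the Friedmann universe of the same maximum mass,
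by a factor approaching $\frac12+\frac2\pi\approx1.137$, but only if it is not
regular. The number $4+\pi$ has appeared before, as a bound on lifetimes inside
the black holes formed by homogeneous dust balls \cite{bbh}, where it is stated
not to be optimal.

The reduction to maximal radial geodesics, the concavity of the areal radius
along them and the use of its null derivatives are due to Burnett
\cite{b91,b94,b95}. We combine these with a two-point maximum principle, a
device familiar in geometric analysis \cite{and}. The new ingredients are the
comparison function in that principle and the geodesic estimate that goes with
it. For the regular models we rely on the no-shell-crossing conditions of
Hellaby and Lake \cite{hl}.

Section II collects the field equations. The comparison function is built in
section III and the geodesic estimate is proved in section IV. They are combined
in section V to give the general bound, whose sharpness is shown in section VI.
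Section VII treats the regular models, and section VIII sums up.

\section*{II. Spherical Dust and its Radial Geodesics}

We set $G=c=1$ and $\Lambda=0$. A {\it Tolman spacetime} is a smooth,
spherically symmetric solution with $T_{ab}=\rho u_au_b$ and $\rho\geq0$. The
unit field $u^a$ is smooth, spherically symmetric and geodesic. As in
\cite{hmm}, it is taken to be defined in vacuum regions also. Away from the
centres there are local comoving coordinates with
\be
ds^2=-dt^2+X^2dr^2+R^2d\Omega^2,\qquad X>0,
\ee
and we put $n^a=X^{-1}\delta^a_r$. Dots and primes denote $\partial_t$ and
$\partial_r$. The field equations \cite{bond} state that
\be
W\equiv\frac{R'}{X}\qquad{\rm and}\qquad
F\equiv2M=R\,(1+\dot R^2-W^2)
\ee
depend on $r$ alone, and that
\be
\ddot R=-\frac{F}{2R^2},\qquad F'=8\pi\rho R^2XW. \label{field}
\ee
In the notation of \cite{hmm}, $W^2=1+E$. If $h_{ab}$ is the metric of the
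$(t,r)$ plane and $D_a$ its derivative operator, then \cite{b93}
\be
D_aD_bR=\frac{F}{2R^2}\,h_{ab}-4\pi\rho R\,n_an_b. \label{hess}
\ee
We use the following case of Theorem 2 of \cite{b95}: if there is a compact
Cauchy surface, then
\be
M\geq0\qquad{\rm and}\qquad R\leq2\Mm\qquad{\rm everywhere}. \label{burn}
\ee
Since $M$ is constant on dust lines, its maximum $\Mm$ can be read off from any
Cauchy surface.

Let $\gamma$ be a radial timelike geodesic, with proper time $s$. Its tangent
and unit normal,
\[
v^a=\cosh\chi\,u^a+\sinh\chi\,n^a,\qquad w^a=\sinh\chi\,u^a+\cosh\chi\,n^a,
\]
are parallel along it. Write $B=w^aD_aR$, and let a subscript $s$ denote
$d/ds$. Then
\be
R_s=\dot R\cosh\chi+W\sinh\chi,\qquad B=\dot R\sinh\chi+W\cosh\chi,\qquad
F=R\,(1+R_s^2-B^2), \label{frame}
\ee
and (\ref{field}) and (\ref{hess}) give
\be
R_{ss}=-\frac{F}{2R^2}-4\pi\rho R\sinh^2\chi,\qquad
B_s=-4\pi\rho R\sinh\chi\cosh\chi,\qquad
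F_s=8\pi\rho R^2W\sinh\chi. \label{geo}
\ee
Thus $R$ is concave along $\gamma$ when $F\geq0$. If $\chi$ vanishes at one
point, $\gamma$ is a dust line. Otherwise $\chi$ has a fixed sign, so that $B$
is monotone. At a centre $F/R\to0$ and $B^2=1+R_s^2$. For a geodesic that runs
along a centre we put $R_s=0$ and $|B|=1$.

The cycloid $\dot z^2=1/z-1$ has speed $V(x)$ at radius $x$, and takes the time
$\varphi(x)$ to fall from $1$ to $x$, where
\be
V(x)=\sqrt{\frac1x-1},\qquad
\varphi(x)=\arccos\sqrt x+\sqrt{x(1-x)},\qquad
\frac{d\varphi}{dx}=-\frac1V.
\ee
We put $V(0)=\infty$. Two elementary facts about comparison solutions will be
needed.

\begin{quote}
{\bf Lemma 1.} {\it {\rm(i)} Let $z>0$ solve $z_{ss}=-F_0/(2z^2)$ on
$[0,\tau]$, with $F_0$ constant. Suppose that the full solution has a maximum
$z_m$ with $z_m\leq1$ and $z_m^3\leq F_0$. If $z(0)\geq x\geq0$ and
$z(\tau)\geq y\geq0$, then $\tau\leq\varphi(x)+\varphi(y)$.

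{\rm(ii)} If $\delta$ and $\delta_s$ vanish at one point of an interval, and
$\delta_{ss}\leq g\delta$ with $g\geq0$ continuous, then $\delta\leq0$ on that
interval.}
\end{quote}

For (i), the time between the maximum and the value $z$ is
$(z_m^3/F_0)^{1/2}\varphi(z/z_m)\leq\varphi(z)$, and $\varphi$ is decreasing.
For (ii), integrate twice and apply Gronwall's inequality to $\max(\delta,0)$.

\section*{III. A Comparison Function}

Put $\ell=1+\pi/4$. For $\lambda>0$ let $x_\lambda=\lambda^2/(1+\lambda^2)$, so
that $V(x_\lambda)=1/\lambda$. On $0\leq x<1$ define
\be
f_\lambda(x)=\left\{\begin{array}{ll}
\lambda(\ell-x), & x\leq x_\lambda,\\[2pt]
\varphi(x)+\frac{\pi}{4}\lambda-{\rm arccot}\,\lambda,\quad & x\geq x_\lambda.
\end{array}\right.
\ee
This is a straight line joined tangentially to a cycloid. Since
$\varphi(x_\lambda)={\rm arccot}\,\lambda+\lambda/(1+\lambda^2)$, the function
is $C^1$ in $(\lambda,x)$, with
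\be
\partial_xf_\lambda=-\frac{1}{\min\{1/\lambda,\,V(x)\}},\qquad
\partial_\lambda f_\lambda=\ell-\min\{x,x_\lambda\}. \label{fder}
\ee
The comparison function is
\be
D(x,y)=\inf_{\lambda>0}\left[f_\lambda(x)+f_{1/\lambda}(y)\right],
\qquad0\leq x,y<1. \label{Ddef}
\ee

\begin{quote}
{\bf Lemma 2.} {\it The infimum is attained, $D$ is continuous and symmetric,
and
\be
0<\varphi(x)+\varphi(y)\leq D(x,y)\leq2\ell-x-y. \label{Dbounds}
\ee
If $\lambda$ attains the infimum and $\alpha=\min\{1/\lambda,V(x)\}$, then
\be
\alpha^2\leq\frac53\qquad{and}\qquad
y\geq x+\frac12\Big(\alpha-\frac1\alpha\Big)D(x,y). \label{Dkey}
\ee}
\end{quote}

{\it Proof.} By (\ref{fder}), $f_\lambda-\varphi$ is non-increasing in $x$, so
it is at least $\frac\pi4\lambda-{\rm arccot}\,\lambda$. Therefore
\be
f_\lambda(x)+f_{1/\lambda}(y)\geq\varphi(x)+\varphi(y)
+\frac\pi4\Big(\lambda+\frac1\lambda-2\Big). \label{coer}
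\ee
Also $f_1(x)\leq\ell-x$. This proves (\ref{Dbounds}), and it confines the
minimising $\lambda$ to a fixed compact interval. Attainment and continuity
follow. Symmetry comes from $\lambda\to1/\lambda$.

Let $\lambda$ be a minimiser, and put $\tilde x=\min\{x,x_\lambda\}$ and
$\tilde y=\min\{y,x_{1/\lambda}\}$. By (\ref{fder}), stationarity in $\lambda$
reads
\be
\lambda(\ell-\tilde x)=\frac{\ell-\tilde y}{\lambda}\equiv\sigma. \label{stat}
\ee
Hence $\ell\geq\ell-\tilde x\geq(\ell-x_{1/\lambda})/\lambda^2$, that is,
\[
1+\frac\pi4\geq\frac{\pi}{4\lambda^2}+\frac{1}{1+\lambda^2}.
\]
The right side decreases with $\lambda$, and the inequality fails at
$\lambda^2=3/5$ because $\pi/6>3/8$. So $\alpha^2\leq\lambda^{-2}<5/3$.

Next we claim that
\be
\Big(\frac1\lambda-\lambda\Big)f_{1/\lambda}(y)\leq
\Big(\frac1\lambda-\lambda\Big)\sigma. \label{claim}
\ee
If $y=\tilde y$, then $f_{1/\lambda}(y)=\sigma$. If $y>\tilde y$, then
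$f_{1/\lambda}(y)<\sigma$, and (\ref{stat}) gives
\[
\frac{\pi}{4\lambda}+\frac{\lambda}{1+\lambda^2}=\sigma\geq
\lambda(\ell-x_\lambda)=\frac{\pi\lambda}{4}+\frac{\lambda}{1+\lambda^2}.
\]
So $\lambda\leq1$ in this case, and (\ref{claim}) holds again.

For $\tilde x\leq\xi\leq x$ define
\[
S(\xi)=f_\lambda(\xi)+f_{1/\lambda}(y),\qquad
a(\xi)=\min\{1/\lambda,V(\xi)\},\qquad
\Psi(\xi)=\xi+\frac12\Big(a-\frac1a\Big)S.
\]
We have to show that $\Psi(x)\leq y$. At the left end $a=1/\lambda$ and
$f_\lambda=\sigma$, so (\ref{stat}) and (\ref{claim}) give
\[
\Psi(\tilde x)\leq\tilde x+\Big(\frac1\lambda-\lambda\Big)\sigma=\tilde y\leq y.
\]
If $x>\tilde x$, then on $[\tilde x,x]$ we have $a=V$, $dS/d\xi=-1/V$ and
$dV/d\xi=-1/(2\xi^2V)$. Hence
\[
\frac{d\Psi}{d\xi}=\frac12\Big(1+\frac1{V^2}\Big)
\Big(1-\frac{S}{2\xi^2V}\Big).
\]
By (\ref{coer}) and $\arccos\sqrt\xi\geq\sqrt{\xi(1-\xi)}$, we have
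$S\geq\varphi(\xi)\geq2\sqrt{\xi(1-\xi)}\geq2\xi^2V$. So $\Psi$ is
non-increasing, and $\Psi(x)\leq y$. \hfill$\Box$

\section*{IV. The Geodesic Estimate}

Given the null derivatives of $R$ at its ends, a geodesic does no better than a
cycloid or a straight line in flat space. The precise statement is as follows.

\begin{quote}
{\bf Lemma 3.} {\it In a Tolman spacetime with $M\geq0$, let $\gamma$ be a
radial timelike geodesic, $0\leq s\leq\tau$, that either runs along a centre or
has $R>0$ between its endpoints. Let $x=R(0)<1$ and $y=R(\tau)<1$. Suppose that
\be
R_s+|B|\leq A\leq V(x)\quad{at}~s=0,\qquad\quad
-R_s+|B|\leq\bar A\leq V(y)\quad{at}~s=\tau, \label{hyp}
\ee
where $A,\bar A>0$ and $A^2,\bar A^2\leq5/3$. Then at least one of the
following holds:
\[
{\rm(a)}~~\tau\leq\varphi(x)+\varphi(y),\qquad
{\rm(b)}~~y\leq x+\frac\tau2\Big(A-\frac1A\Big),\qquad
{\rm(c)}~~x\leq y+\frac\tau2\Big(\bar A-\frac1{\bar A}\Big).
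\]}
\end{quote}

{\it Proof.} The statement is invariant under time reversal. There are two
cases, according to where $F$ is least on $\gamma$.

\medskip\noindent{\bf a. The mass is least at an endpoint}

We may assume that $F\geq F(0)$ on $\gamma$. Put $U=R_s(0)$,
$\mu=\frac12(A-1/A)$ and $L(s)=x+\mu s$. If $U\leq\mu$, then (b) follows from
concavity. So let $U>\mu$. Since $|B(0)|\leq A-U$,
\[
1+U^2-B(0)^2\geq2A(U-\mu)>0.
\]
The left side vanishes at a centre and equals $F(0)/x$ elsewhere. Hence $x>0$
and
\[
0<F_1\equiv2Ax(U-\mu)\leq F(0).
\]
It follows that $R>0$ and $R_{ss}\leq-F_1/(2R^2)$ on all of $[0,\tau]$.

Let $F_2=x(1+A^2)=2Ax(A-\mu)$. By (\ref{hyp}), $F_1\leq F_2\leq1$. Let $z$
solve $z_{ss}=-F_2/(2z^2)$ with $z(0)=x$ and $z_s(0)=A$. Its maximum is $F_2$.
Define
\[
\zeta=L+\frac{F_1}{F_2}\,(z-L),\qquad{\rm so~that}\qquad
\zeta(0)=x,\quad\zeta_s(0)=U,\quad\zeta_{ss}=-\frac{F_1}{2z^2}.
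\]
Since $A>\mu$, there is a largest $s_1\in(0,\tau]$ such that $z>\max(L,0)$ on
$(0,s_1)$. On this interval $\zeta\leq z$, and so
\[
(R-\zeta)_{ss}\leq\frac{F_1}{2}\Big(\frac1{z^2}-\frac1{R^2}\Big)
=g\,(R-z)\leq g\,(R-\zeta),\qquad g=\frac{F_1(R+z)}{2R^2z^2}.
\]
By Lemma 1(ii), $R\leq\zeta\leq z$ on $[0,s_1]$. In particular $z(s_1)>0$. If
$s_1=\tau$, Lemma 1(i) gives (a). Otherwise $z(s_1)=L(s_1)$. The concave
function $R-L$ then vanishes at $0$ and is non-positive at $s_1$. It is
therefore non-positive at $\tau$, which is (b).

\medskip\noindent{\bf b. The mass is least only at interior points}

Now $\gamma$ is not a dust line, and we orient $r$ so that $\chi>0$. Let $F_*$
be the minimum of $F$ on $\gamma$, and let $[s_1,s_2]$ be a connected component
of the set where it is attained. There are points with $F_s<0$ arbitrarily
close to $s_1$, and points with $F_s>0$ arbitrarily close to $s_2$. By
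(\ref{geo}), $W(s_1)\leq0\leq W(s_2)$. So there is a point $s_*$ at which
$F=F_*$ and $W=0$. There $F_*=R(1+\dot R^2)\geq R>0$. Hence $F$ and $R$ are
positive on all of $[0,\tau]$.

Reversing both $t$ and $r$ preserves the sign of $\chi$, so we may assume that
$\dot R\geq0$ at $s_*$. By (\ref{frame}), $R_s(s_*)\geq0$ and
$\beta\equiv B(s_*)\geq0$. On $[0,s_*]$, equations (\ref{geo}) then give
\[
R_s\geq0,\qquad B\geq\beta,\qquad
\Big(R_s^2-\frac{F_*}{R}\Big)_s=2R_s\Big(R_{ss}+\frac{F_*}{2R^2}\Big)\leq0.
\]
At $s_*$ we have $R_s^2-F_*/R=\beta^2-1$. Since $x\leq R(s_*)\leq F_*$, it
follows that
\[
R_s(0)\geq U_*\equiv\Big(\frac{F_*}{x}-1+\beta^2\Big)^{1/2}\geq\beta.
\]
Put $Q=U_*+\beta$. Then $2\beta\leq Q\leq A$ by (\ref{hyp}). In particular
$\beta<1$, $1+Q^2\leq8/3$ and $x(1+Q^2)\leq1$. Consequently
\be
F_*=x\,(1+Q^2-2Q\beta)\leq1-\frac{2Q\beta}{1+Q^2}\leq1-\frac32\beta^2
\leq(1-\beta^2)^{3/2}. \label{neck}
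\ee

Let $z$ solve $z_{ss}=-F_*/(2z^2)$, with the same value and derivative as $R$
at $s_*$. Then $(R-z)_{ss}\leq g\,(R-z)$ with $g=F_*(R+z)/(2R^2z^2)$. By Lemma
1(ii), $z\geq R$ for as long as $z$ is positive, and hence on all of
$[0,\tau]$. The maximum of $z$ is $z_m=F_*/(1-\beta^2)$. By (\ref{neck}),
$z_m\leq1$ and $z_m^3\leq F_*$. Lemma 1(i) now gives (a). \hfill$\Box$

\section*{V. The General Bound}

Let $d(p,q)$ be the Lorentzian distance, and let $S_p$ be the orbit of $p$
under the rotation group.

\begin{quote}
{\bf Theorem 1.} {\it In a globally hyperbolic Tolman spacetime with $M\geq0$,
let $q\in I^+(p)$ and ${\cal K}=J^+(S_p)\cap J^-(S_q)$. Then
\be
d(p,q)+R(p)+R(q)\leq\Big(2+\frac\pi2\Big)\max_{\cal K}R. \label{local}
\ee
Every Tolman spacetime with a compact Cauchy surface has lifetime at most
$(4+\pi)\Mm$.}
\end{quote}

{\it Proof.} The last statement follows from (\ref{local}) and (\ref{burn}).
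To prove (\ref{local}), take as the unit of length any number larger than
$\max_{\cal K}R$. We show that
\be
d(p_1,q_1)\leq D\big(R(p_1),R(q_1)\big)\qquad
{\rm for~all}~p_1,q_1\in{\cal K}. \label{two}
\ee
Then (\ref{Dbounds}) gives $d(p,q)+R(p)+R(q)\leq2\ell$, and (\ref{local})
follows on letting the unit decrease to $\max_{\cal K}R$.

By global hyperbolicity, ${\cal K}$ is compact, $d$ is finite and continuous,
and timelike related points are joined by a maximal geodesic \cite{bee}. The
ratio of the two sides of (\ref{two}) therefore attains a maximum $\kappa$ at
some pair $(p_1,q_1)$. Suppose that $\kappa>1$. Put $x=R(p_1)$, $y=R(q_1)$ and
$\tau=d(p_1,q_1)=\kappa D(x,y)$. Let $\gamma$ be a maximal geodesic from $p_1$
to $q_1$.

Both ${\cal K}$ and $R$ are rotation invariant, so $\gamma$ is a longest curve
from $S_{p_1}$ to $S_{q_1}$. It is radial, since removing angular motion
increases length. It cannot cross a centre transversally at an interior point,
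since rotating its later part would give a longest curve with a corner
\cite{b94}. Thus $\gamma$ is of the kind treated in Lemma 3.

Let $\lambda$ attain the infimum in $D(x,y)$, and put
$\alpha=\min\{1/\lambda,V(x)\}$ and $\bar\alpha=\min\{\lambda,V(y)\}$. Move
$p_1$ to the future along the radial null geodesic $p(\epsilon)$ with initial
tangent $v^a\pm w^a$. Choose the sign so that
\[
R(p(\epsilon))=x+\epsilon\,(R_s+|B|)+o(\epsilon),
\]
where $R_s$ and $B$ are evaluated at $s=0$. If $p_1$ lies on a centre, this is
the outgoing direction. For small $\epsilon>0$ the point $p(\epsilon)$ lies in
$J^+(p_1)\cap I^-(q_1)\subset{\cal K}$. The first variation of the length of
$\gamma$ gives $d(p(\epsilon),q_1)\geq\tau-\epsilon+o(\epsilon)$. On the other
hand, by the definition of $\kappa$ and by (\ref{Ddef}) and (\ref{fder}),
\[
d(p(\epsilon),q_1)\leq
\kappa\left[f_\lambda\big(R(p(\epsilon))\big)+f_{1/\lambda}(y)\right]
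=\tau-\frac{\kappa\epsilon}{\alpha}\,(R_s+|B|)+o(\epsilon).
\]
Hence $R_s+|B|\leq\alpha/\kappa$ at $p_1$. Moving $q_1$ to the past in the same
way gives $-R_s+|B|\leq\bar\alpha/\kappa$ at $q_1$.

By Lemma 2, applied to $(x,y)$ and to $(y,x)$, the hypotheses of Lemma 3 hold
with $A=\alpha/\kappa$ and $\bar A=\bar\alpha/\kappa$. Alternative (a) is
impossible, because $\tau>D(x,y)\geq\varphi(x)+\varphi(y)$. Alternative (b)
gives
\[
y\leq x+\frac12\Big(\alpha-\frac{\kappa^2}{\alpha}\Big)D(x,y)
<x+\frac12\Big(\alpha-\frac1\alpha\Big)D(x,y),
\]
contrary to (\ref{Dkey}). Alternative (c) is excluded in the same way, with $x$
and $y$ exchanged. So $\kappa\leq1$. \hfill$\Box$

\section*{VI. Long-lived Models}

The bound is approached by two nearly empty polar caps separated by a massive
belt. The belt falls on to the caps when its equator has $R=\Mm$. The centre of
a cap survives for a further light-crossing time.

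\begin{quote}
{\bf Theorem 2.} {\it For each $\delta>0$ there is a smooth, time-symmetric
Tolman spacetime with $\rho>0$ and an $S^3$ Cauchy surface, in which each
centre has length greater than $(4+\pi-\delta)\Mm$. Both constants in Theorem 1
are therefore optimal.}
\end{quote}

{\it Proof.} Let $C(t)$, for $|t|<\pi/2$, solve $\ddot C=-1/(2C^2)$ with
$C(0)=1$ and $\dot C(0)=0$. Put
\[
t_0=\varphi\big({\textstyle\frac12}\big)=\frac12+\frac\pi4,\qquad
{\rm so~that}\qquad C(t_0)=\frac12.
\]
Fix small $\epsilon,\omega_0>0$. For $0\leq r\leq\pi$, let $\omega$ be a smooth
non-decreasing function of $\sin r$, equal to $\omega_0$ for
$\sin r\leq1-\epsilon$ and equal to $1$ near $r=\pi/2$. On $|t|\leq t_0$ define
\be
a(r)=\frac{\sin r}{2\,C(\omega t_0)},\qquad R=a\,C(\omega t),\qquad
F=\omega^2a^3,\qquad W={\rm sign}(\cos r)\sqrt{1-\omega^2a^2},\qquad
X=\frac{R'}{W}. \label{ex}
\ee
Then $\dot R^2=F/R+W^2-1$, so the field equations hold wherever $X>0$. Since
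$C(\omega t_0)\geq\frac12$, we have $a\leq\sin r$. Thus $W$ is real, it is
non-zero for $r\neq\pi/2$, and $F\leq1$.

Near $r=\pi/2$ we have $R=C(t)\sin r$, $W=\cos r$ and $X=C(t)$. This is a belt
of the closed Friedmann model, with $F=1$ on its equator. Hence $2\Mm=1$. The
caps $\sin r\leq1-\epsilon$ are parts of a closed Friedmann model with scale
factor $C(\omega_0t)$, so the centres are smooth.

The function $h=-\dot C/C$ is non-negative and increasing on $[0,\pi/2)$. For
$|t|\leq t_0$ this gives
\[
\frac{\partial}{\partial\omega}\log\frac{C(\omega t)}{C(\omega t_0)}
=t_0\,h(\omega t_0)-|t|\,h(\omega|t|)\geq0.
\]
So $R'/R\geq\cot r>0$ on $0<r<\pi/2$, and there $X>0$. Also $a'>0$ and
$\omega'\geq0$, so $F'>0$ and $\rho>0$. The other hemisphere is the mirror
image. We have obtained a smooth solution on $[-t_0,t_0]\times S^3$.

To the open slab $|t|<t_0$, attach the future domain of dependence of each open
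cap at $t=t_0$, taken within the Friedmann model to which the cap belongs.
Attach the corresponding past domains at $t=-t_0$. An inextendible causal curve
that meets an attached domain must enter the slab through the base of that
domain. An inextendible causal curve that meets the slab must cross $t=0$,
because the closed slab is compact and $t$ is a time function on it. So $t=0$
is a Cauchy surface.

As $\omega_0\to0$, each cap tends to a static flat ball of radius
$\frac12(1-\epsilon)$, and the height of each attached domain tends to this
radius. The length of each centre therefore tends to
\[
2t_0+1-\epsilon=2+\frac\pi2-\epsilon=(4+\pi-2\epsilon)\Mm.
\]
Taking $\epsilon$ and then $\omega_0$ small proves the first statement. The
second follows since $R\leq2\Mm$ in these models. \hfill$\Box$

\section*{VII. Regular Closed Models}

We turn to classes {\bf iii} and {\bf iv} of \cite{hmm}. These are assembled
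from elliptic regions and generalised Kantowski-Sachs regions ($W\equiv0$),
matched across comoving surfaces. Class {\bf iv} is obtained by identifying two
round spheres, so its spatial topology is $S^1\times S^2$, and not the 3-torus
named in \cite{hmm}. We use only the following properties of the two classes,
which are established in \cite{hl,hmm}.

\begin{itemize}
\item[{\bf C1.}] Either $0\leq r\leq r_c$, with centres at both ends and
$W(0)=1$, $W(r_c)=-1$, or else all the functions are periodic in $r$.

\item[{\bf C2.}] Away from the centres $F>0$ and $|W|<1$. The functions $F$,
$W$ and the bang time $T$ are continuous and piecewise $C^1$. Each dust line is
followed for its whole life,
\[
T(r)<t<T_c(r)\equiv T+\pi F\,(1-W^2)^{-3/2}.
\]

\item[{\bf C3.}] Away from the centres $X>0$ and $\rho\geq0$, and $X$, $1/X$,
$\dot X$ and $\rho$ are locally bounded.

\item[{\bf C4.}] $WF'\geq0$, $WT'\leq0$ and $WT_c'\geq0$. Where $W=0$, the
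three derivatives vanish.
\end{itemize}

Condition C4 is the Hellaby-Lake condition. Global hyperbolicity is not
assumed. If $W$ changes sign only once, the range of $t$ is just the life of
the equatorial shell, and the next theorem is immediate. When there are necks,
i.e. local minima of $R$ in $r$ \cite{hel}, the range of $t$ can be much longer.

\begin{quote}
{\bf Theorem 3.} {\it In a regular closed model, no timelike curve is longer
than the longest dust line. The lifetime of the model is exactly $2\pi\Mm$.}
\end{quote}

{\it Proof.} There are four steps.

\medskip\noindent{\bf a. The dust lines}

If $W(r)>0$, then $W$ has a zero to the right of $r$. If $W(r)<0$, it has a
zero to the left. With two centres this follows from C1. In the periodic case,
if $W$ had no zero, then C4 would make $F$, $T$ and $T_c$ monotone and hence
constant. This would give $R'=0$, a contradiction. By C4, neither $F$ nor
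$T_c-T$ decreases as we move from $r$ to the nearest such zero. At a zero of $W$
we have $T_c-T=\pi F$. So the maximum of $T_c-T$ is attained, and it equals
$2\pi\Mm$.

\medskip\noindent{\bf b. Reduction to monotone curves}

Take a compact timelike curve. Removing its angular motion does not shorten it,
so it may be written as $r(t)$ for $t_1\leq t\leq t_2$. In the periodic case we
let $r$ range over the real line. If there are centres, truncate $r$ to
$[\epsilon,r_c-\epsilon]$, with $\epsilon$ small enough that the curve stays in
the spacetime. Orient $r$ so that $r(t_1)\leq r(t_2)$, and replace $r(t)$ by
\[
\min\Big\{r(t_2),\ \max_{t_1\leq t'\leq t}r(t')\Big\}.
\]
The old curve takes this value both at a time no later than $t$ and at a time
no earlier than $t$, so the new curve lies in the spacetime. Both changes
replace parts of the curve by dust lines, and so neither shortens it. We may
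thus assume that $r(t)$ is Lipschitz, avoids the centres, and has velocity
$\nu=X\,dr/dt$ in $[0,1)$. The proper time from the initial point is
$s=\int\sqrt{1-\nu^2}\,dt$. Derivatives below are taken almost everywhere.

Put $P=\dot R+W$. From (\ref{hess}) and $n^aD_a(u^b+n^b)=(\dot X/X)(u^b+n^b)$,
\be
\frac{dP}{dt}=-(1-\nu)\frac{F}{2R^2}-4\pi\rho R\,\nu+\nu\frac{\dot X}{X}\,P.
\ee
Hence $P\exp\left(-\int\nu\dot X X^{-1}dt\right)$ is strictly decreasing. There
is therefore a point $p_0$ of the curve, possibly an endpoint, with $P>0$
before it and $P<0$ after it.

\medskip\noindent{\bf c. The age of the curve}

Let $H=t-T$ be the age of the local dust shell. By C4,
\be
\frac{dH}{dt}\geq1\geq\frac{ds}{dt}\qquad{\rm where}~W\geq0. \label{age}
\ee
Where $W\leq0$ and $P>0$ we have $\dot R>|W|$, and so $F/R-1=\dot R^2-W^2>0$.
There we use instead
\[
\tilde H=\int_0^R\Big(\frac Fx-1\Big)^{-1/2}dx,
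\]
which equals $H$ when $W=0$. Now $\partial\tilde H/\partial F<0$, and
$dF/dt\leq0$ by C4. Therefore
\be
\frac{d\tilde H}{dt}\geq\frac{\dot R+\nu W}{\sqrt{\dot R^2-W^2}}
\geq\sqrt{1-\nu^2}, \label{age2}
\ee
where the last step uses
$(\dot R+\nu W)^2-(1-\nu^2)(\dot R^2-W^2)=(W+\nu\dot R)^2$.

Consider the function that equals $H$ where $W\geq0$ and $\tilde H$ where
$W\leq0$. It is positive and locally Lipschitz before $p_0$, and continuous up
to $p_0$. By (\ref{age}) and (\ref{age2}), it grows at least as fast as $s$.
This proves:
\begin{quote}
$(*)$ If $P>0$ before a point of the curve, and $W\geq0$ at that point, then
the length up to that point is at most $t-T$ there.
\end{quote}
The reflection $(t,r)\to(-t,-r)$ preserves the class of monotone curves. It
changes the signs of $P$ and $W$, and exchanges $t-T$ with $T_c-t$. So we also
have:
\begin{quote}
$(**)$ If $P<0$ after a point of the curve, and $W\leq0$ at that point, then
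the length after that point is at most $T_c-t$ there.
\end{quote}

\noindent{\bf d. The total length}

Using this reflection, assume that $W(p_0)\geq0$. Let $p_1$ be the first point
at or after $p_0$ where $W=0$, or the final point if there is none. Then
$W\geq0$ from $p_0$ to $p_1$. By $(*)$ and (\ref{age}), the length up to $p_1$
is at most $t-T$ at $p_1$. The remaining length is at most $T_c-t$ at $p_1$,
either trivially or by $(**)$. So the total is at most the value of $T_c-T$ on
the dust line through $p_1$. Step {\bf a} completes the proof. \hfill$\Box$

\section*{VIII. Conclusion}

The recollapse theorem for spherical dust now has a sharp form in both of the
settings in which it has been studied. For the regular closed models of
\cite{hmm}, the lifetime is $2\pi\Mm$, and it is attained by the heaviest
shell. For closed globally hyperbolic Tolman spacetimes, the supremum of the
lifetime is $(4+\pi)\Mm$, in place of the earlier bound $20\Mm$. Inequality
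(\ref{local}) needs no assumption on topology, so it also applies to the
globally hyperbolic regions of smooth open models with $M\geq0$.

The models of section VI have positive density and zero pressure, so they
satisfy the hypotheses of \cite{b95}. Hence the constant $K$ in Burnett's bound
$K\max(2M)$ for general matter is at least $2+\pi/2$, and in particular is
larger than the Friedmann value $\pi$. Our upper bound does not cover general
matter, since part {\bf b} of the proof of Lemma 3 uses the fact that a radial
geodesic crosses the dust in one direction only. For the same reason we have
assumed that the comoving frame extends through vacuum regions, and we make no
claim about continuations beyond a shell crossing.

\begin{thebibliography}{99}

\bibitem{bond} H. Bondi, Mon. Not. Roy. Astron. Soc. {\bf 107}, 410 (1947).

\bibitem{bgt} J. D. Barrow, G. J. Galloway and F. J. Tipler,
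Mon. Not. Roy. Astron. Soc. {\bf 223}, 835 (1986).

\bibitem{hmm} N. P. Humphreys, R. Maartens and D. R. Matravers,
{\it Regular spherical dust spacetimes}, arXiv:gr-qc/9804023.

\bibitem{zel} Ya. B. Zel'dovich and L. P. Grishchuk,
Mon. Not. Roy. Astron. Soc. {\bf 207}, 23P (1984).

\bibitem{bon} W. B. Bonnor, Class. Quant. Grav. {\bf 2}, 781 (1985).

\bibitem{b91} G. A. Burnett, Phys. Rev. D {\bf 43}, 1143 (1991).

\bibitem{b93} G. A. Burnett, Phys. Rev. D {\bf 48}, 5688 (1993)
[arXiv:gr-qc/9308003].

\bibitem{b95} G. A. Burnett, {\it Lifetimes of spherically symmetric closed
universes}, arXiv:gr-qc/9409011.

\bibitem{b94} G. A. Burnett, {\it Closed spherically symmetric massless scalar
field spacetimes have finite lifetimes}, arXiv:gr-qc/9404049.

\bibitem{bbh} G. A. Burnett, {\it Just how long can you live in a black hole and
what can be done about it?}, arXiv:gr-qc/9504031, section II.

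\bibitem{and} B. Andrews, {\it Moduli of continuity, isoperimetric profiles, and
multi-point estimates in geometric heat equations}, Surveys in Differential
Geometry {\bf 19}, 1 (2015).

\bibitem{hl} C. Hellaby and K. Lake, Astrophys. J. {\bf 290}, 381 (1985).
Erratum: {\it ibid.} {\bf 300}, 461 (1986).

\bibitem{bee} J. K. Beem, P. E. Ehrlich and K. L. Easley,
{\it Global Lorentzian Geometry}, 2nd ed. (Marcel Dekker, New York, 1996).

\bibitem{hel} C. Hellaby, Class. Quant. Grav. {\bf 4}, 635 (1987).

\end{thebibliography}
\end{document}
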